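\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Hy{{\mathbb H}}
\def\Ok{{\mathcal O}}
\def\E{{\mathcal E}}
\def\m{{\mathfrak m}}
\def\w{\wedge}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

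\title[The optimal Brian{\c c}on-Skoda-Huneke exponent]
{The optimal exponent in the Brian{\c c}on-Skoda-Huneke theorem is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm computes the optimal exponent in the
Brian\c con-Skoda-Huneke theorem, even for normal Cohen-Macaulay singularities
over $\C$, and that this exponent can jump on a countable dense set in a flat
family. The proofs rest on an exact valuative description of the exponent on
Cohen-Macaulay varieties. It extends Sznajdman's formula for plane branches to all
dimensions, and on such varieties it also gives the best exponent in the global
division theorem of Andersson and Wulcan.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a reduced complex algebraic variety of pure dimension $n\ge 1$, and let
$f_1,\ldots,f_m$ and $\phi$ be germs of holomorphic functions at $x\in X$. We write
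$|f|^2=\sum|f_j|^2$ and
$$
\mu:=\min(m,n).
$$
At a smooth point, the theorem of Brian\c con and Skoda, \cite{BS}, says that the
estimate $|\phi|\le C|f|^{\mu+\ell-1}$ forces $\phi$ to lie in $(f)^\ell$. At a
singular point the exponent must in general be raised, and Huneke, \cite{Hun}, proved
that a fixed amount is enough:

\smallskip
{\it There is an integer $b$, depending only on the germ $(X,x)$, such that
$|\phi|\le C|f|^{b+\ell-1}$ implies $\phi\in(f)^\ell$, for all tuples $f$, all $\phi$, and
all $\ell\ge1$.}
\smallskip

The least such $b$ is the {\it Brian\c con-Skoda number} $\bs(X,x)$. Andersson and
Wulcan, \cite{AW}, found global versions of Huneke's theorem, with degree estimates.
For a variety $V\subset\C^N$ they concern polynomials $F_1,\ldots,F_m,\Phi$ such that
\begin{equation}\label{bounded}
|\Phi|/|F|^{\mu+s+\ell-1}\ \text{ is locally bounded on } V,
\end{equation}
where $s$ is a large constant obtained from a resolution of singularities. We let
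$\mu_0(V)$ be the least integer $s\ge0$ for which \eqref{bounded} always implies that
$\Phi\in(F)^\ell$ on $V$.

Since Huneke's work it has been a basic problem to relate these exponents to
invariants of the singularities, see \cite[Remark~4.14]{Hun}, \cite[p.~657]{HV}, and the
introductions of \cite{ASS, Sz}. For rational singularities no loss occurs, by
Lipman-Teissier, \cite{LT}, and Aberbach-Huneke, \cite{AH}. For Du Bois singularities the
loss is at most one, by a recent theorem of Ma, McDonald, R.G., and Schwede,
\cite{MMRS}. Estimates for isolated singularities were given in \cite{HV}. For an
irreducible plane curve germ with Milnor number $c$ and multiplicity $e$,
Sznajdman, \cite{Sz}, obtained the exact formula
\begin{equation}\label{sznajd}
\bs(X,x)=1+\lceil c/e\rceil ,
\end{equation}
so that in this case the Brian\c con-Skoda number is a topological invariant.

\smallskip

Our main result shows that there can be no formula of this kind in general. For
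$27c^2+4\ne0$, let $\Gamma_c$ denote the elliptic curve $y^2=x^3+x+c$.

\begin{thmA}
\noindent (i) There is no algorithm that computes $\bs(V,0)$ from polynomials with
integer coefficients that generate the ideal of a normal Cohen-Macaulay variety
$V\subset\C^N$ through the origin. The same holds for $\mu_0(V)$.

\smallskip
\noindent (ii) There are a flat algebraic family $V_c\subset\C^{39}$, $27c^2+4\neq0$, of
normal Cohen-Macaulay varieties of dimension $36$ through the origin, and an integer
$s$, with the following property. The numbers $\bs(V_c,0)-36$ and $\mu_0(V_c)$ are both
equal to $s+1$ if $\Gamma_c$ is isogenous to $\Gamma_1$, and otherwise both are at most $s$.
\end{thmA}

The set of parameters where the exponents jump in $(ii)$ is countable and dense in
$\C$. Hence the Brian\c con-Skoda number is not determined by any finite collection of
invariants that are generically constant in algebraic families, such as the
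topological type, the Hilbert-Samuel function, or the numerical data of a resolution.

\begin{remark}
Theorem~A concerns the exact value of the exponent and does not rule out good upper
bounds. As in \cite{Hun, Sz}, all powers $\ell\ge1$ enter the definitions; we make no
claim about the variant where only $\ell=1$ is allowed. Our examples have nonisolated
singularities and are not Gorenstein, and we do not know whether there are similar
hypersurfaces. For isolated Cohen-Macaulay singularities, see
Proposition~\ref{isolated}.
\end{remark}

Although the exponent cannot be computed, it can be described exactly when $X$ is
Cohen-Macaulay. Let $v=\ord_E$ be a divisorial valuation on $X$; thus $E$ is a prime
divisor on a normal variety that maps birationally to a component of $X$. Let $P$ be
its center, i.e., the generic point of the image of $E$. We attach two numbers to $v$.
The sections of the dualizing sheaf $\omega_X$ are rational $n$-forms, and we put
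$$
A(v):=1+\min\{\ord_E\eta\,;\ \eta\in\omega_{X,P}\}.
$$
If $X$ is normal and Gorenstein this is the usual log discrepancy. Next, we let
$\rho(v)$ be the least $\rho>0$ for which there are $a_1,\ldots,a_n\in\Ok_{X,P}$ such that
$v(a_i)=\rho$ for all $i$, and the restrictions of $a_2/a_1,\ldots,a_n/a_1$ to $E$ are
algebraically independent. Equivalently, $\rho(v)$ is the least order along $E$ of an ideal
that has $v$ as a Rees valuation, see Lemma~\ref{rees}. We consider the inequality
\begin{equation}\label{crit}
A(v)+s\rho(v)>0 .
\end{equation}
If $X$ is projective and $L\to X$ is ample, we let $\nu_L$ be an integer such that
$H^i(X,L^{r})=0$ whenever $i\ge1$ and $r\ge\nu_L$.

\begin{thmB}
Let $X$ be a reduced Cohen-Macaulay variety of pure dimension $n$, and let $s\ge0$ be
an integer.

\smallskip
\noindent (i) For each $x\in X$ we have $\bs(X,x)\ge n$. Moreover, $\bs(X,x)\le n+s$ if
and only if \eqref{crit} holds for all $v$ with center $x$.

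\smallskip
\noindent (ii) If $X$ is affine, then $\mu_0(X)\le s$ if and only if \eqref{crit} holds for
all $v$.

\smallskip
\noindent (iii) If $X$ is projective, then \eqref{crit} holds for all $v$ if and only if
the following is true. Whenever $f_1,\ldots,f_m$ are sections of an ample line bundle
$L$, $\ell\ge 1$, $r\ge\nu_L+\min(m,n+1)+\ell-1$, and $\phi$ is a section of $L^r$ with
$|\phi|\le C|f|^{\mu+s+\ell-1}$, there are sections $q_\alpha$ of $L^{r-\ell}$ such that
\begin{equation}\label{division}
\phi=\sum_{|\alpha|=\ell}f^\alpha q_\alpha .
\end{equation}
\end{thmB}

The division statement in $(iii)$ is the one in \cite[Theorem~B and Section~7]{AW},
where it is proved for arbitrary reduced $X$ of pure dimension and large $s$. The
degree bound for polynomials is given in Corollary~\ref{degree}.

\begin{ex}
If $X$ is a curve, then the valuations with center $x$ correspond to the branches at
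$x$. For the $i$th branch, $\rho$ is its multiplicity $e_i$, and $A=1-c_i$, where $c_i$ is the
order of the conductor along the branch, cf.\ \eqref{conductor}. Hence
$$
\bs(X,x)=1+\max_i\lceil c_i/e_i\rceil
$$
for every reduced curve. For a plane branch this is \eqref{sznajd}.
\end{ex}

\begin{ex}
Let $X$ be the affine cone over a smooth, arithmetically Cohen-Macaulay variety
$Y\subset\P^N$, let $\m$ be the ideal of the vertex, and let $-a$ be the lowest degree of a
homogeneous section of $\omega_X$. The blow-up of $\m$ is smooth with exceptional divisor
$Y$, and a section of degree $j$ has order $j-1$ along $Y$. Thus $A(v)\ge-a\,v(\m)$ and
$\rho(v)\ge v(\m)$ for all $v$ with center $0$, with equalities for $v=\ord_Y$. Since the
Castelnuovo-Mumford regularity of $Y$ is $a+n+1$, we get $\bs(X,0)=\max(n,\reg Y)$.
\end{ex}

\begin{ex}
Theorem~B fails without the Cohen-Macaulay assumption. Let $X\subset\C^4$ be the union
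of $\{z=w=0\}$ and $\{z=x^d,\ w=y^d\}$. These smooth surfaces meet in one point, so
$A(v)>0$ for all $v$. On the other hand, $|z|\le|x|^d$ on $X$ while $z\notin(x,y)$, so
$\bs(X,0)>d$.
\end{ex}

The use of dualizing sheaves of blow-ups in this context goes back to \cite{LS, LT}. To
prove that \eqref{crit} is sufficient we combine Grothendieck duality with an argument
from \cite{MMRS}, where a Buchsbaum-Eisenbud complex is compared with an exact complex
on the blow-up. For the converse we pass to the generic curve of a system of parameters.
Polini, Ulrich, and Vasconcelos, \cite[Section~3]{PUV}, showed that the conductor of this
curve determines the exponent of the given parameter ideal, and we express the
conductor in terms of $A(v)$.

The central new observation is that $\rho(v)$ carries Diophantine information. If certain
variables have order larger than $\rho(v)/2$, then they can enter the functions $a_i$ only
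linearly, up to irrelevant terms. This forces $v$ to be a monomial valuation in
coordinates that depend {\it rationally} on the remaining variables. Given a system of
equations over the field $\C(T_1,T_2)$, we use this to construct a variety $V$ and an
integer $s$ such that $A(v)+s\rho(v)\ge0$ for all $v$, and such that equality is attained
precisely when the system has a solution. Theorem~A$(i)$ then follows from the negative
solution of Hilbert's tenth problem for this field, due to Kim and Roush, \cite{KR}.

Section~\ref{prel} contains the background material. The two directions of Theorem~B
are prepared in Sections~\ref{duality} and~\ref{param}, and the theorem is proved in
Section~\ref{proofB}. The construction is carried out in Section~\ref{construction}, and
Theorem~A is deduced in Section~\ref{proofA}.

\section{Some preliminaries on valuations and dualizing sheaves}\label{prel}

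Unless otherwise stated, sheaves and local rings are algebraic. General references for
this section are \cite{HS} for valuations and integral closure, and \cite{Har, KW} for
duality.

\subsection{Initial forms}\label{initial}

Let $K\supset\C$ be a field and $v$ a real valuation on $K$ that is trivial on $\C$. Each
$a\in K^*$ has an {\it initial form} $\ini(a)$ in the graded domain
$\oplus_\lambda\{v\ge\lambda\}/\{v>\lambda\}$. It does not change if we add to $a$ an element of
larger value. For a subfield $K_0\supset\C$ of $K$ we let $\ini(K_0)$ be the field generated
by the initial forms of its elements.

Assume that $\ini(a_1),\ldots,\ini(a_r)$ are algebraically independent over $\ini(K_0)$.
Then the terms of least value in a polynomial in the $a_i$ cannot cancel, so
\begin{equation}\label{gauss}
v\Big(\sum c_\alpha a^\alpha\Big)=\min_\alpha v(c_\alpha a^\alpha),\qquad c_\alpha\in K_0 .
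\end{equation}
In particular the $a_i$ are algebraically independent over $K_0$, and
\begin{equation}\label{generated}
\ini\big(K_0(a_1,\ldots,a_r)\big)=\ini(K_0)\big(\ini(a_1),\ldots,\ini(a_r)\big).
\end{equation}
When $K_0=\C$ we say that $a_1,\ldots,a_r$ are {\it $v$-independent}. Since
$v$-independent elements are algebraically independent, the transcendence degree of
$\ini(K_0)$ over $\C$ is at most that of $K_0$, for any $K_0$. Elements $a_i$ with a common
positive value are $v$-independent if and only if the residues of
$a_2/a_1,\ldots,a_r/a_1$ are algebraically independent.

\subsection{Divisorial valuations}

Now let $K$ be a function field of dimension $n$. From now on we call any positive
multiple $v=c\ord_E$ divisorial, and we extend $A(v)$ and $\rho(v)$ by homogeneity. Monomial
valuations with positive rational weights are divisorial, and divisorial valuations
remain so when they are extended or restricted in a finite field extension. For a
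rational $n$-form $\eta$ we put $A_v(\eta)=c(1+\ord_E\eta)$, so that
$A_v(a\eta)=v(a)+A_v(\eta)$. If $a=(a_1,\ldots,a_r)$ we write $da=da_1\w\cdots\w da_r$ and
$\dlog a=da/(a_1\cdots a_r)$. The next lemma is well known.

\begin{lma}\label{logform}
If $a_1,\ldots,a_n\in K^*$, then $A_v(\dlog a)\ge0$, with equality if and only if the $a_i$
are $v$-independent.
\end{lma}

\begin{proof}
Write $a_i=\tau^{m_i}b_i$, where $\tau$ is a local equation for $E$ and $v(b_i)=0$. Then
$\dlog a$ has at most a simple pole along $E$, with residue
$$
\vartheta=\sum_i(-1)^{i-1}m_i\bigwedge_{j\ne i}\dlog (b_j|_E).
$$
We have $\ini(K)=\C(E)(T)$, where $T=\ini(\tau)$, and in this field
$\dlog\ini(a_1)\w\cdots\w\dlog\ini(a_n)=\dlog T\w\vartheta$. By the Jacobian criterion,
$\vartheta\ne0$ precisely when the $\ini(a_i)$ are algebraically independent.
\end{proof}

Since any $\eta$ is a multiple of $\dlog a$ with $a$ $v$-independent, it follows that
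$A_v(\eta)$ is unchanged when $v$ is extended to a finite extension of $K$.

\subsection{Dualizing sheaves}\label{dualizing}

Let $Y$ be a reduced variety of pure dimension $n$ with dualizing complex
$\omega_Y^\bullet$. Its lowest cohomology sheaf is $\omega_Y$, so there is a natural morphism
$\omega_Y[n]\to\omega^\bullet_Y$. If $Y$ is Cohen-Macaulay, this is an isomorphism and
$\mathcal{H}om(\omega_Y,\omega_Y)=\Ok_Y$. In general $\omega_Y$ is a sheaf of rational $n$-forms that
coincides with $\Omega^n_Y$ on $Y_{\rm reg}$. It satisfies Serre's condition $S_2$, so membership
in it can be tested in codimension one. If $Y'$ is the normalization of $Y$, then
$\omega_{Y'}$ is the largest $\Ok_{Y'}$-module contained in $\omega_Y$.

We also need the adjunction formula. Assume that $Y$ is Cohen-Macaulay, and that
$Y'\subset Y\times\C^r_T$ is reduced, generically \'etale over $Y$, and defined by a regular
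sequence $g_1,\ldots,g_r$. Then
\begin{equation}\label{adjunction}
\omega_{Y'}=\det(\partial g_i/\partial T_j)^{-1}\,\omega_Y\cdot\Ok_{Y'} .
\end{equation}

\subsection{Integral closure and Rees valuations}

The {\it Rees valuations} of an ideal sheaf $I=(f)$ on $X$ are the orders along the
components of the divisor defined by $I$ on its normalized blow-up. A function $\phi$
belongs to the integral closure $\overline{I^{j}}$ if and only if it vanishes on the
components of $X$ where $f\equiv0$, and $v(\phi)\ge j\,v(I)$ for each Rees valuation $v$.
By \cite{LJT} this holds if and only if $|\phi|\le C|f|^j$ locally.

\begin{lma}\label{rees}
Let $v$ be a divisorial valuation on $X$ with center $P$.

\noindent (i) If $v$ is a Rees valuation of $I$, then $v(I)\ge\rho(v)$.

\noindent (ii) There is an ideal $Q\subset\Ok_{X,P}$, generated by a system of parameters,
such that $v$ is a Rees valuation of $Q$ and $v(Q)=\rho(v)$.
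\end{lma}

\begin{proof}
Let $I\subset\Ok_{X,P}$ be an ideal with $0<v(I)<\infty$, and take $a_1\in I$ with
$v(a_1)=v(I)$. Since normalization is finite, $v$ is a Rees valuation of $I$ if and only
if the residue field at its center on the blow-up has transcendence degree $n-1$ over
$\C$. This field is generated by the residues of the quotients $a/a_1$, $a\in I$. Hence $v$
is a Rees valuation if and only if $I$ contains $n$ $v$-independent elements of value
$v(I)$. This proves $(i)$.

It also shows that $v$ is a Rees valuation of $I=\{a;\ v(a)\ge\rho(v)\}$, which is primary to
the maximal ideal. The residue field of $\Ok_{X,P}$ is infinite, so $I$ has a reduction $Q$
generated by a system of parameters. As $I$ and $Q$ have the same integral closure,
$(ii)$ follows.
\end{proof}

\section{Global division problems and duality}\label{duality}

In this section $X$ is reduced and Cohen-Macaulay of pure dimension $n$, and $L$ and $S$ are
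line bundles on $X$.

\begin{prop}\label{upper}
Let $f_1,\ldots,f_m$ be sections of $L$ that generate the ideal sheaf $I$, let $\ell\ge1$, and
put $\lambda=\mu+\ell-1$. Let $\phi$ be a section of $S$ that vanishes on the components of $X$
where $f\equiv0$, and assume that
\begin{equation}\label{order}
v(\phi)+A(v)>\lambda\, v(I)
\end{equation}
for each Rees valuation $v$ of $I$. If
\begin{equation}\label{vanishing}
H^{j-1}\big(X,S\otimes L^{-(\ell+j-1)}\big)=0,\qquad 2\le j\le\min(m,n+1),
\end{equation}
then \eqref{division} holds with global sections $q_\alpha$ of $S\otimes L^{-\ell}$.
\end{prop}

\begin{proof}
We may assume that $I\ne0$. Let $\pi\colon Y=\Proj\oplus_j\overline{I^j}\to X$, and let $W$
be the Cartier divisor such that $I\Ok_Y=\Ok_Y(-W)$. Then $Y$ is reduced of pure dimension
$n$, and $\pi$ is proper and an isomorphism over $\{f\ne0\}$. Moreover, $Y$ is normal at the
generic points of $W$, and these points give the Rees valuations of $I$.

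\smallskip
\noindent\textbf{Claim 1}: {\it In the derived category of $X$, the mapping
$\phi\colon\Ok_X\to S$ factors through the natural morphism $\Ok_X\to R\pi_*\Ok_Y(\lambda W)$.}
\smallskip

Let $\eta$ be a local section of $\omega_X$. If $v=\ord_E$ for a component $E$ of $W$, then
$\ord_E(\phi\eta)\ge v(\phi)+A(v)-1\ge\lambda v(I)$ by \eqref{order}. Since $\pi$ is an isomorphism
outside $W$ and $\omega_Y$ is $S_2$, multiplication by $\phi$ maps $S^{-1}\otimes\omega_X$ into
$\pi_*\omega_Y(-\lambda W)$. As $X$ is Cohen-Macaulay, we get a morphism
$$
S^{-1}\otimes\omega_X^\bullet=S^{-1}\otimes\omega_X[n]\longrightarrow
R\pi_*\big(\omega_Y^\bullet(-\lambda W)\big).
$$
We apply $R\mathcal{H}om(\,\cdot\,,\omega_X^\bullet)$. By Grothendieck duality the result is a
morphism $R\pi_*\Ok_Y(\lambda W)\to S$. Its composition with $\Ok_X\to R\pi_*\Ok_Y(\lambda W)$ is a
section of $S$. This section equals $\phi$ where $f\neq0$, and outside $\pi(Y)$ both are
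zero. The union of these open sets is dense, so the claim follows.

\smallskip

The ideal $(T_1,\ldots,T_m)^\ell\subset\C[T]$ has a linear free resolution, \cite{BE}.
Substituting $f$ for $T$ we get a complex
$$
0\to\E_m\to\cdots\to\E_1\to\E_0=\Ok_X,
$$
where $\E_j$, $j\ge1$, is a direct sum of copies of $L^{-(\ell+j-1)}$. The mapping
$\E_1\to\E_0$ is given by the monomials $f^\alpha$, $|\alpha|=\ell$, and the other mappings are
linear in $f$. We place $\E_j$ in cohomological degree $-j$.

\smallskip
\noindent\textbf{Claim 2}: {\it The class of $1$ in the hypercohomology group
$\Hy^0(Y,\pi^*\E_\bullet(\lambda W))$ is zero.}
\smallskip

For $m\le n$ this is the argument of \cite[Section~2]{MMRS}. On $Y$ we have $f=f^0f'$, where
$f^0$ defines $W$ and the tuple $f'$ has no zeros. The resolution is locally split exact
outside $T=0$, so substituting $f'$ for $T$ gives an exact complex $C_\bullet$. Its terms are
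$$
C_0=\Ok_Y,\qquad C_j=\pi^*\E_j\big((\ell+j-1)W\big),\quad j\ge1,
$$
and when these are regarded as sheaves of rational sections of $\pi^*\E_j$, its mappings
are those of $\pi^*\E_\bullet$. Let $C'_\bullet=C_\bullet\cap\pi^*\E_\bullet(\lambda W)$. Then $C'_j=C_j$ for
$j\le\mu$. Hence the terms $C_j/C_j'$ vanish for $j\le n$, and they have support on $W$. Since
$\dim W=n-1$, we get $H^{j-1}(Y,C_j/C_j')=0$ for all $j$, and therefore
$$
\Hy^0(Y,C'_\bullet)\simeq\Hy^{-1}(Y,C_\bullet/C'_\bullet)=0 .
$$
As $1$ is a section of $C_0'$, the claim follows.

\smallskip

By the projection formula, the group in Claim~2 is
$\Hy^0(X,\E_\bullet\otimes R\pi_*\Ok_Y(\lambda W))$. Thus Claim~1 shows that the class of $\phi$ in
$\Hy^0(X,\E_\bullet\otimes S)$ is zero. This means that $\phi$ is in the image of
$\Hy^{-1}(X,\E_{\ge1}\otimes S)$, where $\E_{\ge i}$ is the complex of terms $\E_j$ with $j\ge i$. By
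\eqref{vanishing}, and since $\dim X=n$, we have $H^{j-1}(X,\E_j\otimes S)=0$ for all $j\ge2$,
so that $\Hy^{-1}(X,\E_{\ge2}\otimes S)=0$. Hence $\phi$ is in the image of $H^0(X,\E_1\otimes S)$.
\end{proof}

\section{Systems of parameters and conductors}\label{param}

The next result shows that \eqref{order} cannot be weakened for systems of parameters;
cf.\ \cite[Section~3]{PUV}.

\begin{prop}\label{lower}
Let $X$ be as in Section~\ref{duality}, let $f_1,\ldots,f_m$ be a system of parameters of
$R=\Ok_{X,P}$, and let $Q=(f)$. Assume that $s$ is an integer such that
$A(v)+s\,v(Q)\le0$ for some Rees valuation $v$ of $Q$. Then
$\overline{Q^{m+s+\ell-1}}\not\subset Q^\ell$ for all large $\ell$.
\end{prop}

\begin{proof}
Since $f$ is a regular sequence,
$$
B:=R[f_2/f_1,\ldots,f_m/f_1]\simeq R[T_2,\ldots,T_m]/(f_1T_i-f_i),
$$
and the exceptional divisor of the blow-up of $Q$ is the irreducible scheme
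$\P^{m-1}_{R/Q}$. Let $D$ be the localization of $B$ at its generic point. It is a reduced
local ring of dimension one, in particular Cohen-Macaulay, with total ring of fractions
$D[1/f_1]$. The maximal ideals of its normalization $D'$ correspond to the Rees valuations
$v'$ of $Q$. We normalize all of them, including $v$, to have value group $\Z$, and notice
that $v'(f_1)=v'(Q)$.

By \eqref{adjunction}, $\omega_D=f_1^{1-m}\omega_R\cdot D$. Let $a\in D[1/f_1]$. In view of
Section~\ref{dualizing}, $aD'\subset D$ if and only if $aD'\omega_D\subset\omega_D$, that is,
$a\,\omega_D\subset\omega_{D'}$. Thus
\begin{equation}\label{conductor}
aD'\subset D\quad\text{if and only if}\quad v'(a)\ge(m-1)v'(Q)-A(v')+1\ \text{ for all } v'.
\end{equation}
By weak approximation we can choose $a$ such that $v(a)=(m-1)v(Q)-A(v)$, while $v'(a)$ is as
large as we like for $v'\ne v$. In view of the hypothesis on $v$, we can thus arrange that
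\begin{equation}\label{large}
v'(a)\ge(m+s-1)\,v'(Q)\quad\text{for all } v'.
\end{equation}
By \eqref{conductor}, $aD'\not\subset D$. Multiplying $a$ by an element of $D'$, which preserves
\eqref{large}, we may assume that $a\notin D$. After a further multiplication by a unit in
$D$, $a$ comes from $B[1/f_1]=R[1/f_1]$. So for each large $\ell$ we can write
$a=\phi/f_1^\ell$ with $\phi\in R$. Now $\phi\in\overline{Q^{m+s+\ell-1}}$ by \eqref{large}, whereas
$\phi\notin Q^\ell$ since $Q^\ell D=f_1^\ell D$.
\end{proof}

\section{Proofs of Theorem~B and variations}\label{proofB}

\begin{proof}[Proof of Theorem~B]
We begin with $(ii)$ and $(iii)$. Assume that \eqref{crit} holds for all $v$, and that
$|\phi|\le C|f|^{\lambda+s}$ locally, where $\lambda=\mu+\ell-1$. If $v$ is a Rees valuation of
$I=(f)$, then by Lemma~\ref{rees}$(i)$,
\begin{equation}\label{chain}
v(\phi)+A(v)\ge\lambda v(I)+s\rho(v)+A(v)>\lambda v(I).
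\end{equation}
Condition \eqref{vanishing} is automatic if $X$ is affine, and in the projective case it
holds for $S=L^r$ by the choice of $r$. Hence Proposition~\ref{upper} gives \eqref{division}.

Conversely, assume that \eqref{crit} fails for some $v$ with center $P$. By
Lemma~\ref{rees}$(ii)$ and Proposition~\ref{lower} there are $f_1,\ldots,f_m\in\Ok_{X,P}$, with
$m\le n$, and $\ell\ge1$ such that $\overline{I^{\mu+s+\ell-1}}\not\subset I^\ell$ at $P$. Up to a
common unit at $P$, the $f_j$ extend to global sections of $L$, where $L=\Ok_X$ in the affine
case and $L$ is sufficiently ample in the projective case. For large $r$ the coherent sheaf
$\overline{I^{\mu+s+\ell-1}}\otimes L^r$ is generated by its global sections. One of them is not in
$I^\ell$ at $P$, and so it has no representation \eqref{division}.

\smallskip

We turn to $(i)$. Let $\m$ be the maximal ideal of the analytic local ring at $x$. Since
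$\cap_j(I+\m^j)^\ell=I^\ell$, it is enough to test the definition of $\bs(X,x)$ on $\m$-primary
ideals. These ideals, together with their powers and integral closures, are the same for
the analytic and the algebraic local ring. Their Rees valuations have center $x$. Hence,
if \eqref{crit} holds for such valuations, then \eqref{chain} and Proposition~\ref{upper},
applied in an affine neighborhood of $x$, show that $\bs(X,x)\le n+s$. The converse follows
from Lemma~\ref{rees}$(ii)$ and Proposition~\ref{lower} with $m=n$.

Finally, let $v$ be a Rees valuation of a system of parameters $f_1,\ldots,f_n$ at $x$. It is
also a Rees valuation of $Q=(f_1^j,\ldots,f_n^j)$, and $A(v)-v(Q)\le0$ if $j$ is large. Thus
Proposition~\ref{lower} with $s=-1$ gives $\bs(X,x)\ge n$.
\end{proof}

We also get the degree estimate of \cite[Theorem~A]{AW}, now with the exponent from
\eqref{crit}. As in that paper, $c_\infty\le\mu$ denotes the largest codimension of a
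distinguished variety at infinity of the $d$-homogenizations of the $F_j$, and $d^{c_\infty}=0$
if there is no such variety.

\begin{cor}\label{degree}
Assume that the closure $X\subset\P^N$ of $V\subset\C^N$ is as in Theorem~B, and that
\eqref{crit} holds for all $v$ on $X$. If $\deg F_j\le d$ and \eqref{bounded} holds with
$\ell=1$, then $\Phi=\sum F_jQ_j$ on $V$, where
$$
\deg(F_jQ_j)\le r:=\max\big(\deg\Phi+(\mu+s)d^{c_\infty}\deg X,\ (d-1)\min(m,n+1)+\reg X\big).
$$
\end{cor}

\begin{proof}
Let $f_j$ and $\phi$ be the homogenizations of $F_j$ and $\Phi$ of degrees $d$ and $r$. It is
shown in \cite[Section~6]{AW} that the first entry in the maximum ensures that
$|\phi|\le C|f|^{\mu+s}$ on $X$. The second entry gives $r-jd\ge\reg X-j$ for
$1\le j\le\min(m,n+1)$. For $j\ge2$ this implies \eqref{vanishing}, and for $j=1$ it implies
that the sections of $\Ok_X(r-d)$ extend to $\P^N$. Now use \eqref{chain} and
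Proposition~\ref{upper}.
\end{proof}

At an isolated singularity only a bounded family of ideals has to be considered. For
normal surfaces, bounds related to the first assertion below appear in \cite{OWY}.

\begin{prop}\label{isolated}
Let $X$ be as in Theorem~B with an isolated singularity at $x$, let $\pi\colon\widetilde X\to X$
be a resolution, and let $p=\dim(\omega_X/\pi_*\omega_{\widetilde X})_x$. Assume that $s\ge1$ and
$\bs(X,x)>n+s$. Then $\binom{n+s}{n}\le p$, and the exponent $n+s$ fails already for an ideal
whose integral closure contains $\m^p$.
\end{prop}

\begin{proof}
By Theorem~B there are $v$ with center $x$ and $\eta\in\omega_{X,x}$ such that
$A_v(\eta)\le-s\rho(v)$. Notice that $A_v>0$ on $\pi_*\omega_{\widetilde X}$. If $a_1,\ldots,a_n$ are
$v$-independent of value $\rho(v)$, then \eqref{gauss} shows that the forms $a^\alpha\eta$,
$|\alpha|\le s$, are linearly independent modulo $\pi_*\omega_{\widetilde X}$. This gives the first
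assertion. Since $\m^p\eta\subset\pi_*\omega_{\widetilde X}$, we have $p\,v(\m)>\rho(v)$. Hence the
ideal $Q$ in the proof of Lemma~\ref{rees}$(ii)$ has the required property, by
Proposition~\ref{lower}.
\end{proof}

\section{Singularities associated with Diophantine equations}\label{construction}

Let $k\ge7$ be an integer with $k\equiv2$ modulo $5$. By a {\it system} we mean a finite set
$\Sigma$ of nonzero, pairwise nonproportional quadratic forms in $\C[y_0,\ldots,y_k]$ that
contains
\begin{equation}\label{units}
y_1y_3-y_0^2\quad\text{and}\quad y_2y_4-y_0^2 .
\end{equation}
A {\it solution} of $\Sigma$ is a common zero $b\in\C(T_1,T_2)^{k+1}$ of these forms with
$b_0=1$, $b_1=T_1$, and $b_2=T_2$.

\subsection{The variety $Z$}

Consider $\C^{2k+14}$ with the coordinates
$$
y_0,\ldots,y_k,\quad \xi_0,\ldots,\xi_k,\quad t_0,t_1,t_2,\quad u_0,u_1,u_2,\quad
p_1,p_2,\quad r_0,r_1,r_2,\quad z,
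$$
and let $Z$ be the subvariety defined by
$$
\rank\begin{pmatrix}y_0&p_1&p_2\\ r_0&r_1&r_2\end{pmatrix}\le1 .
$$
It is the product of an affine space and the cone over $\P^1\times\P^2$, and its dimension is
$n=2k+12$. Since $r_j=r_0p_j/y_0$ for $j=1,2$, its function field is $\C(\sigma,\theta)$, where
$$
\sigma=(t_0,t_1,t_2,u_0,u_1,u_2,p_1,p_2,r_0,z),\qquad \theta=(y_0,\ldots,y_k,\xi_0,\ldots,\xi_k).
$$

The variety $Z$ is normal and toric, so it is Cohen-Macaulay with rational singularities.
Its dualizing module is spanned by the interior monomials times the invariant form,
\cite[Theorem~6.3.5]{BH}. If we write the rows of the matrix as $(\alpha\gamma_j)$ and
$(\beta\gamma_j)$, then the interior monomials of the cone are generated by
$\alpha^2\beta\gamma_0\gamma_1\gamma_2=p_1p_2r_0$ and
$\alpha\beta^2\gamma_0\gamma_1\gamma_2=p_1p_2r_0^2/y_0$. Hence $\omega_Z$ is generated by
$$
\eta_1=\frac{d\sigma\w d\theta}{y_0},\qquad \eta_2=\frac{r_0}{y_0}\,\eta_1 .
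$$

\subsection{The variety $V$}

Let $q=y_0\xi_0+\cdots+y_k\xi_k$. Given a system $\Sigma$, let $\mathcal H$ be the set of pairs
$(h,e)$ in the following table.
$$
\begin{array}{ll|c}
h& & e\\ \hline
y_i,\ \xi_i & (0\le i\le k) & 6\\
t_0y_i-t_iy_0 & (i=1,2) & 8\\
u_i & (i=0,1,2) & 9\\
t_iu_i & (i=0,1,2) & 10\\
r_1,\ r_2 & & 11\\
q,\ G & (G\in\Sigma) & 14
\end{array}
$$
Let $e_*$ be the sum of $e$ over all pairs in $\mathcal H$, and put
\begin{equation}\label{data}
M=14k+72,\qquad s=\frac{M(5e_*-1)}{10},\qquad
g=\prod_{(h,e)\in\mathcal H}\big(z^{eM}-h^{10M}\big).
\end{equation}
Since $k\equiv2$ modulo $5$, $M$ is divisible by $10$, and so $s$ is a positive integer. We define
$$
V=V_\Sigma:=\{w^2=g\}\subset Z\times\C_w .
$$
It contains the origin. The role of $g$ is to force the inequalities $v(h)\ge e$ on any
valuation $v$ that violates \eqref{crit}, when $v$ is normalized by $\rho(v)=10$.

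\begin{lma}\label{normal}
The ring $\C[Z][w]/(w^2-g)$ is a normal Cohen-Macaulay domain of dimension $n$.
\end{lma}

\begin{proof}
It is Cohen-Macaulay since it is free over $\C[Z]$. Write $Z=Z_0\times\C_z$. Then $g$ is a monic
polynomial in $z$ over $\C[Z_0]$, and each factor in \eqref{data} is separable. If the factors
given by $(h,e)$ and $(h',e')$ have a common root, then $h^{e'}$ and $(h')^e$ are proportional.
Since $Z_0$ is a cone, this gives $e/\deg h=e'/\deg h'$. These ratios are different for the six
rows of the table, so $e=e'$ and $h$ is proportional to $h'$; thus the pairs coincide. Hence $g$
is separable, and so its divisor on $Z$ is reduced. It follows that $V$ is irreducible and regular
in codimension one, and it is normal by Serre's criterion.
\end{proof}

Let $v$ be a divisorial valuation on $V$. By \eqref{adjunction}, $\omega_V$ is generated by
$\eta_1/w$ and $\eta_2/w$, so
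\begin{equation}\label{AV}
A(v)=A_Z(v)-v(g)/2,\qquad\text{where}\quad A_Z(v):=\min\big(A_v(\eta_1),A_v(\eta_2)\big).
\end{equation}
Moreover $A_Z(v)>0$, since $Z$ has rational singularities.

\subsection{From solutions to valuations}

\begin{prop}\label{solvable}
If $\Sigma$ has a solution, then there is a divisorial valuation $v$ on $V$ with center $0$ such that
$A(v)+s\rho(v)\le0$.
\end{prop}

\begin{proof}
Let $b$ be a solution and substitute $T_i=t_i/t_0$. Choose a nonzero homogeneous polynomial
$\Delta(t)$ such that all $\Delta b_i$ are polynomials, and an integer $N>\deg\Delta$. Put
$$
y_0'=y_0,\qquad \xi_0'=\sum_{i=0}^kb_i\xi_i,\qquad y_i'=y_i-b_iy_0,\quad \xi_i'=\xi_i\quad(i\ge1),
$$
and $\theta'=(y',\xi')$. Then $\C(Z)=\C(\sigma,\theta')$, $d\sigma\w d\theta'=d\sigma\w d\theta$, and
$q=\sum y_i'\xi_i'$. Let $v$ be an extension to $\C(V)$ of the monomial valuation in
$(\sigma,\theta')$ with the weights
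$$
\begin{array}{c|c|c|c|c|c}
t_i&u_i&p_1,\,p_2&r_0,\,z& y_0',\ \xi_1',\ldots,\xi'_k&\xi_0',\ y_1',\ldots,y_k'\\ \hline
1/N&10-1/N&7&10&6&8
\end{array}\ .
$$
Since $v(b_i)\ge0$, we have $v(y_i)\ge6$ and $v(\xi_i)\ge6$ for all $i$. Furthermore,
$v(r_1)=v(r_2)=11$, $v(q)=14$, and $t_0y_i-t_iy_0=t_0y_i'$ has value larger than $8$ for $i=1,2$. If
$G\in\Sigma$ is expressed in the variables $y'$, then the coefficient of $(y'_0)^2$ is $G(b)=0$, and so
$v(G)\ge14$. Thus $v(h)\ge e$ for all $(h,e)\in\mathcal H$, and consequently $v(g)\ge10Me_*$. All
coordinates have positive value, so the center of $v$ is the origin.

The $n$ functions $\sigma_i$ and $\Delta\theta'_j$ are $v$-independent polynomials whose values are
multiples of $1/N$ and at most $10$. Multiplying them by powers of $t_0$ we get $n$ $v$-independent
polynomials of value exactly $10$. Hence $\rho(v)\le10$.

By Lemma~\ref{logform}, $A_v(d\sigma\w d\theta')$ is the sum of the weights, which is $64+14(k+1)$.
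Therefore $A_v(\eta_1)=14k+72=M$, and by \eqref{AV},
$$
A(v)+s\rho(v)\le M-5Me_*+10s=0. \qedhere
$$
\end{proof}

\subsection{From valuations to solutions}

\begin{prop}\label{rigid}
For each divisorial valuation $v$ on $V$, with arbitrary center, $A(v)+s\rho(v)\ge0$. If equality
holds for some $v$, then $\Sigma$ has a solution.
\end{prop}

\begin{proof}
We normalize $v$ so that $\rho(v)=10$, and assume that
\begin{equation}\label{assume}
A(v)+10s\le0 .
\end{equation}
We have to show that equality holds and that $\Sigma$ has a solution. Let $a_1,\ldots,a_n$ be
$v$-independent elements of value $10$ in the local ring at the center of $v$. After multiplication
by a common unit, they are polynomials in the coordinates. All coordinates have nonnegative value,
and we may delete from $a_i$ any monomial of value larger than $10$, since this does not change
$\ini(a_i)$.

By \eqref{AV} and \eqref{assume}, $v(w)=v(g)/2>10s\ge10$. Hence we may assume that
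$a_i\in\C[Z]=\C[Z_0][z]$.

\smallskip
\noindent\textbf{Claim 1}: {\it If $\psi\in\C[Z_0]$ and $e\ge1$, then $v(z^e-\psi)\le10e$.}
\smallskip

Otherwise, after extending $v$ to an algebraic closure, we have $v(z-\gamma)>10$ for some root
$\gamma$ of $\gamma^e=\psi$. Since $v(\gamma)\ge0$, replacing $z$ by $\gamma$ in $a_i$ does not change
$\ini(a_i)$. We then get $n$ $v$-independent elements in $\C(Z_0)(\gamma)$. This is impossible, since
the field has transcendence degree $n-1$.

\smallskip

In particular $v(z)\le10$, so the number
$$
\delta:=\max_{(h,e)\in\mathcal H}\Big(e-\min\big(e\,v(z)/10,\ v(h)\big)\Big)
$$
is nonnegative. By its definition, and since $e=10$ occurs in the table,
\begin{equation}\label{almost}
v(h)\ge e-\delta\ \text{ for all } (h,e)\in\mathcal H,\qquad v(z)\ge10-\delta .
\end{equation}
The polynomial $z^{eM}-h^{10M}$ is the product of the $M$ factors $z^e-\zeta h^{10}$, $\zeta^M=1$.
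With at most one exception, each of them has value exactly $\min(e\,v(z),10\,v(h))$, and all of them
have value at most $10e$ by Claim~1. Hence $v(g)\le10Me_*-10(M-1)\delta$. Together with
\eqref{data} and \eqref{AV} this gives
\begin{equation}\label{penalty}
A(v)+10s\ge A_Z(v)-M+5(M-1)\delta .
\end{equation}
Since $A_Z(v)>0$, it follows from \eqref{assume} that $\delta<1$.

By \eqref{almost}, $r_1$ and $r_2$ now have value larger than $10$, and each $\theta_j$ has value
larger than $5$. We may therefore assume that the $a_i$ are polynomials in $(\sigma,\theta)$ of
{\it degree at most one in $\theta$}. Moreover,
\begin{equation}\label{cap}
v(r_0)\le10,
\end{equation}
since otherwise we could delete $r_0$ as well, and be left with $n$ algebraically independent
polynomials in $n-1$ variables.

Let $K_0=\C(\sigma)$. The field $\ini(K_0)$ has transcendence degree at most $10$, so we can select
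$n-10=2k+2$ of the $a_i$ whose initial forms are algebraically independent over $\ini(K_0)$. Let $a$
denote this tuple. Its entries are algebraically independent over $K_0$ and affine in $\theta$. Thus
$$
\theta=Ua+\theta^0,\qquad U\in GL_{2k+2}(K_0),\quad \theta^0\in K_0^{2k+2},
$$
and in particular
\begin{equation}\label{birational}
\C(Z)=\C(\sigma,a).
\end{equation}
Put $\Lambda=A_v(\dlog\sigma\w\dlog a)$. By Lemma~\ref{logform}, $\Lambda\ge0$.

\smallskip
\noindent\textbf{Claim 2}: {\it $A_v(d\sigma\w d\theta)\ge(k+1)v(q)+\sum_iv(\sigma_i)+\Lambda$.}
\smallskip

Let $H$ be the Hessian of $q$ with respect to $\theta$; it is constant and invertible. As a polynomial
in $a$ over $K_0$, $q$ has Hessian $U^THU$. Since $v(a_i)=10$, it follows from \eqref{gauss} that each
entry of this matrix has value at least $v(q)-20$. Taking determinants, we get
$v(\det U)\ge(k+1)(v(q)-20)$. On the other hand, $d\sigma\w d\theta=\det U\,d\sigma\w da$, so
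$$
A_v(d\sigma\w d\theta)=v(\det U)+20(k+1)+\sum_iv(\sigma_i)+\Lambda ,
$$
and the claim follows.

\smallskip

Since $p_1p_2r_0=r_1r_2y_0^2/r_0$, Claim~2 and the definition of $\eta_1$ and $\eta_2$ give
\begin{equation}\label{sum}
A_Z(v)\ge(k+1)v(q)+\sum_{i=0}^2v(t_iu_i)+v(z)+v(r_1r_2)+\min\big(v(y_0)-v(r_0),0\big)+\Lambda .
\end{equation}
By \eqref{almost} and \eqref{cap}, the right hand side is at least
\begin{equation}\label{terms}
(k+1)(14-\delta)+3(10-\delta)+(10-\delta)+2(11-\delta)+(-4-\delta)+\Lambda=M-(k+8)\delta+\Lambda .
\end{equation}
Combining this with \eqref{penalty} we find that
$$
A(v)+10s\ge\big(5(M-1)-(k+8)\big)\delta+\Lambda\ge0,
$$
where the coefficient of $\delta$ is positive. Thus equality holds in \eqref{assume}, we have
$\delta=\Lambda=0$, and each term in \eqref{sum} equals its lower bound in \eqref{terms}. In particular
$v(t_0u_0)=10$ and $v(y_0)-v(r_0)=-4$. Together with \eqref{almost} and \eqref{cap}, this implies that
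$$
v(t_0)\le1,\qquad v(y_0)=6 .
$$

It remains to produce a solution. As $v(y_i)\ge6$, the quotients $y_i/y_0$ have residues $b_i$ in the
residue field of $v$, and $b_0=1$. If $G\in\Sigma$, then $v(G/y_0^2)\ge2$, so $G(b)=0$. In view of
\eqref{units}, $b_1$ and $b_2$ are nonzero. For $i=1,2$,
$$
v\Big(\frac{y_i}{y_0}-\frac{t_i}{t_0}\Big)=v(t_0y_i-t_iy_0)-v(t_0y_0)\ge8-7>0,
$$
and hence $b_i=\ini(t_i)/\ini(t_0)$. Since $\Lambda=0$, Lemma~\ref{logform} shows that the entries of
$(\sigma,a)$ are $v$-independent. By \eqref{generated} and \eqref{birational}, $\ini(\C(Z))$ is
therefore the field of rational functions in their initial forms. So $b_1$ and $b_2$ are algebraically
independent, and all the $b_i$ lie in a purely transcendental extension
$\C(b_1,b_2)(\tau_1,\ldots,\tau_{n-2})$. Substituting generic complex numbers for the $\tau_j$, we get
a solution of $\Sigma$ over $\C(b_1,b_2)\simeq\C(T_1,T_2)$.
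\end{proof}

\section{Proofs of Theorem~A and variations}\label{proofA}

Both parts of Theorem~A follow from a more precise statement.

\begin{thm}\label{encode}
Let $\Sigma$ be a system, and let $V$, $n$, and $s$ be as in Section~\ref{construction}. If $\Sigma$
has a solution, then $\bs(V,0)=n+s+1$ and $\mu_0(V)=s+1$. Otherwise $\bs(V,0)\le n+s$ and
$\mu_0(V)\le s$.
\end{thm}

\begin{proof}
By Lemma~\ref{normal} we can apply Theorem~B. Proposition~\ref{rigid} shows that \eqref{crit} holds
for all $v$ with $s+1$ in place of $s$, and that it holds with $s$ itself if $\Sigma$ has no solution.
If there is a solution, then \eqref{crit} fails for a valuation with center $0$, by
Proposition~\ref{solvable}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We use the theorem of Kim and Roush, \cite{KR}:

\smallskip
{\it There is no algorithm that decides whether a given polynomial, in any number of unknowns and with
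coefficients in $\Z[T_1,T_2]$, has a zero in $\C(T_1,T_2)$.}
\smallskip

Given such a polynomial, replace $T_1,T_2$ by $y_1,y_2$ and name the unknowns $y_5,y_6,\ldots$. By
introducing new unknowns for products, we get an equivalent set of equations of degree at most two with
integer coefficients. We homogenize them to quadratic forms by means of $y_0$, add the forms
\eqref{units}, discard redundant forms, and add unused variables so that $k\ge7$ and $k\equiv2$ modulo
$5$. The result is a system $\Sigma$ that has a solution if and only if the polynomial has a zero.

The integers $n$ and $s$ can be computed from $\Sigma$. By Lemma~\ref{normal}, the ideal of $V_\Sigma$ is
generated by the three minors that define $Z$ and by $w^2-g$. These polynomials have integer coefficients
and can also be computed from $\Sigma$. By Theorem~\ref{encode}, an algorithm for $\bs(V_\Sigma,0)$ or for
$\mu_0(V_\Sigma)$ would decide whether $\Sigma$ has a solution. This proves $(i)$.

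\smallskip

For $(ii)$, take $k=12$ and let $\Sigma_c$ consist of \eqref{units} and the forms
\begin{gather*}
y_0y_5-y_1^2,\qquad y_0y_6-y_1y_5-y_0y_1-y_0^2,\qquad y_0y_8-y_7^2,\qquad y_0y_{10}-y_9^2,\\
y_9y_{11}-y_0^2,\qquad y_6y_{10}-y_7y_8-y_0y_7-c\,y_0^2 .
\end{gather*}
The varieties $V_c=V_{\Sigma_c}\subset\C^{39}$ have dimension $36$, and $s$ does not depend on $c$. The
family is flat, since its coordinate ring is free over $\C[Z][c]$. Writing $\alpha=b_7$ and $\beta=b_9$,
we see that $\Sigma_c$ has a solution if and only if
\begin{equation}\label{isogeny}
(T_1^3+T_1+1)\beta^2=\alpha^3+\alpha+c
\end{equation}
for some $\alpha,\beta\in\C(T_1,T_2)$ with $\beta\ne0$.

An isogeny $\Gamma_1\to\Gamma_c$ commutes with $y\mapsto-y$. It is therefore of the form
$(x,y)\mapsto(\alpha(x),\beta(x)y)$, and gives a solution of \eqref{isogeny}. Conversely, given a solution,
we may assume that $\alpha,\beta\in\C(T_1)$, by substituting a generic number for $T_2$. Since $T_1^3+T_1+1$ is
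not a square, $\alpha$ is nonconstant. The same formula then defines a nonconstant mapping
$\Gamma_1\to\Gamma_c$, so the curves are isogenous. Now $(ii)$ follows from Theorem~\ref{encode}.
\end{proof}

\begin{remark}
If ZFC is consistent, then there is a system $\Sigma$ with integer coefficients for which the inequality
$\bs(V_\Sigma,0)\le n+s$ is true but not provable in ZFC. Indeed, the existence of a solution of a given
degree can be decided by elimination theory, so the solvable systems can be listed by an algorithm, and for
each of them ZFC refutes the inequality. If ZFC proved the inequality for all other systems, then these could
be listed too, which contradicts \cite{KR}.
\end{remark}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
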